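\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Sect}{Sec}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\Out}{Out}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\LL{\mathscr{L}}
\newcommand\eps{\varepsilon}
\numberwithin{equation}{section}
\let\le\leqslant
\let\ge\geqslant
\begin{document}

\title{Root groups in abstract Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an infinite Kac--Moody group over a finite field. We show that
any isomorphism from $G$ to another such group carries root groups to root
groups. For fields with at least four elements this is a theorem of Caprace
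and M\"uhlherr. We settle the two remaining fields, $\F_2$ and $\F_3$, with
no assumption on the diagram. The proof locates a root group by means of the
maximal finite subgroups of~$G$. It applies to every infinite RGD-system
whose root groups are finite $p$-groups and whose torus is finite of order
prime to~$p$.
\end{abstract}

\maketitle

\section{Introduction}

The simple group of order 168 is both $\mathrm{SL}_3(\F_2)$ and
$\mathrm{PSL}_2(\F_7)$. So a group of Lie type over a small field need not
determine its root groups, or even its Weyl group. The isomorphism problem
for Kac--Moody groups asks whether the infinite relatives of these groups
determine their root groups. Caprace and M\"uhlherr gave a positive answer
for algebraically closed fields~\cite{CM05} and for finite fields with at
least four elements~\cite{CM06}, and Caprace extended it to all fields with
at least four elements~\cite{Ca}. The fields $\F_2$ and $\F_3$ were left
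open. More recently Bischof~\cite{Bi} dealt with $\F_2$ when the type is
2-complete (all the numbers $m_{st}$ with $s\ne t$ are finite and at
least~3) and $\widetilde A_2$-free. Our purpose is to solve the problem for
all finite fields and all types.

Our use of maximal finite subgroups follows work on Coxeter groups. Franzsen, Howlett and
M\"uhlherr \cite{FHM} test whether isomorphisms must preserve a reflection by
looking at the maximal finite subgroups that contain it. These subgroups are
visible to any isomorphism, but they are also parabolic. Their intersection,
the \textit{finite continuation\/} of the reflection, can therefore be found
by examining the ways in which a spherical diagram can be enlarged by one
node.

We treat root groups in the same spirit. Every root group lies in a maximal
finite subgroup with no nontrivial normal $p$-subgroup, and such a subgroup
marks exactly one residue in each half of the twin building. By examining
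one-node enlargements of spherical diagrams we single out a class of these
subgroups whose residues cannot be bypassed: if two chambers project to
opposite chambers of such a residue, then a minimal gallery between them
passes through it. This turns the statement that certain subgroups lie
together in a finite group, which is preserved by isomorphisms, into exact
information about fixed chambers. The argument of \cite{CM06} also starts
from maximal finite subgroups, but it goes on to recover a twin apartment
from a torus, and over $\F_2$ the torus is trivial.

\smallskip
\noindent
{\bf Main Result:} {\it Let $G$ and $G'$ be infinite Kac--Moody groups over
finite fields. Up to conjugation in $G'$, every isomorphism $G\to G'$ maps
the root groups of $G$ to the root groups of $G'$, and the resulting
bijection of roots comes from an isomorphism of Coxeter systems and a choice
of sign on each irreducible component.}

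\smallskip
The precise statement is Theorem~\ref{main}. It is formulated for
RGD-systems, and so also covers groups that do not come from Kac--Moody
algebras, such as those of~\cite{Bi2}. For split Kac--Moody groups in the
sense of Tits~\cite{Ti87} it has the following consequence.

\begin{thm}\label{KM}
Let $G$ and $G'$ be split Kac--Moody groups over $\F_q$ and $\F_{q'}$, and
suppose that $G$ is infinite.
\begin{itemize}
\item[a)] If $G\cong G'$ then $q=q'$, the two Coxeter systems are isomorphic,
and the two twin buildings are isomorphic after interchanging the halves of
some irreducible factors.
\item[b)] The group $\Out(G)$ is finite.
\item[c)] If $q=2$ and the diagram is connected, then every automorphism of
$G$ is the product of an inner automorphism, a graph automorphism and a power
of the Chevalley involution.
\end{itemize}
\end{thm}

In Part c) a graph automorphism is one that permutes the root groups
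according to a symmetry of the Coxeter graph. Part a) cannot be strengthened
to say that the generalized Cartan matrices agree; see \cite[Lemma~4.3]{Ca}.

We remark that Kac--Moody groups of affine type are arithmetic, so that for
them the superrigidity theorems of \cite{Ma} are available. In general a
Kac--Moody group over $\F_2$ or $\F_3$ need not be a lattice on its twin
building, and we make no use of lattice methods. For almost split groups see
also~\cite{Ha}.

\section{Precise Statement of the Main Result}

All Coxeter systems in this paper have finite rank. Let $(W,S)$ be one. We
identify the chambers of its Coxeter complex $\Sigma$ with the elements
of~$W$. A \textit{root\/} is a half-space of $\Sigma$, regarded as a set of
chambers, and $\Phi$ denotes the set of roots. A root $\alpha$ has a
complement $-\alpha$, a wall $\partial\alpha$ and a reflection~$r_\alpha$.
It is \textit{positive\/} if it contains~1, and $\alpha_s$ is the positive
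root with reflection $s\in S$. Two roots $\alpha,\beta$ form a
\textit{prenilpotent\/} pair if $\alpha\cap\beta$ and $(-\alpha)\cap(-\beta)$
are nonempty. In that case $(\alpha,\beta)$ is the set of roots
$\gamma\ne\alpha,\beta$ with $\alpha\cap\beta\subseteq\gamma\subseteq
\alpha\cup\beta$.

An \textit{RGD-system\/} of type $(W,S)$ is a group $G$ with nontrivial
subgroups $U_\alpha$, for $\alpha\in\Phi$, satisfying the axioms below
\cite{Ti92,AB}. Here $H=\bigcap_\alpha N_G(U_\alpha)$, and $U_+$ and $U_-$
are generated by the $U_\alpha$ with $\alpha$ positive and negative
respectively.
\begin{enumerate}
\item If $\alpha\ne\beta$ form a prenilpotent pair then
$[U_\alpha,U_\beta]\le\langle\,U_\gamma\mid\gamma\in(\alpha,\beta)\,\rangle$.
\item For $s\in S$ and $1\ne u\in U_{\alpha_s}$ some element
$m(u)\in U_{-\alpha_s}uU_{-\alpha_s}$ conjugates each $U_\beta$ onto
$U_{s\beta}$.
\item For $s\in S$ we have $U_{-\alpha_s}\nleq U_+$ and
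$U_{\alpha_s}\nleq U_-$.
\item The group $G$ is generated by $H$ and the $U_\alpha$.
\end{enumerate}

\begin{defn}{\rm
Let $p$ be a prime. An RGD-system has \textit{characteristic~$p$} if every
$U_\alpha$ is a finite $p$-group and $H$ is finite of order prime to~$p$.}
\end{defn}

A split Kac--Moody group over $\F_q$, where $q$ is a power of $p$, is an
RGD-system of characteristic~$p$. Its root groups have order $q$, and $H$ is
a direct product of copies of~$\F_q^\times$.

\begin{thm}\label{main}
Let $(G,(U_\alpha))$ and $(G',(U'_\alpha))$ be RGD-systems of types $(W,S)$
and $(W',S')$ and of characteristics $p$ and~$p'$. Suppose that $W$ is
infinite, and let $\varphi\colon G\to G'$ be an isomorphism of groups. Then
$p=p'$, and there exist $g\in G'$, an isomorphism $\pi\colon(W,S)\to(W',S')$
and a function $\tau\colon\Phi\to\{\pm1\}$, constant on each irreducible
component, such that
\[
g\,\varphi(U_\alpha)\,g^{-1}=U'_{\tau(\alpha)\pi(\alpha)}
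\qquad\text{for all }\alpha\in\Phi .
\]
\end{thm}

\section{Residues and maximal finite subgroups}

Our general reference for Coxeter complexes and buildings is~\cite{AB}. We
identify roots with unit vectors in the geometric representation of $W$, and
write $\alpha\cdot\beta$ for the invariant form. Two distinct walls
$\partial\alpha$ and $\partial\beta$ \textit{cross\/} if all four sets
$(\pm\alpha)\cap(\pm\beta)$ are nonempty, and are \textit{parallel\/}
otherwise. They cross if and only if $r_\alpha r_\beta$ has finite order, and
if and only if $|\alpha\cdot\beta|<1$. The form takes only finitely many
values on crossing pairs. Nested roots have $\alpha\cdot\beta\ge1$, and
disjoint roots have $\alpha\cdot\beta\le-1$.

A wall \textit{cuts\/} a residue $x$ of $\Sigma$ if $x$ has chambers on both
sides of it. This happens if and only if its reflection stabilizes~$x$. Let
$\Phi_x$ be the set of roots whose walls cut~$x$. If $x$ is spherical and
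$c\in x$, then $\bar c$ is the chamber of $x$ opposite $c$. The
\textit{sector\/} $\Sect(x,c)$ is the set of chambers whose projection on $x$
is~$c$; it is the intersection of the roots in $\Phi_x$ that contain~$c$.

The longest element of a finite $W_J$ is $w_J$, and $\Pc(u)$ is the smallest
parabolic subgroup containing~$u$. We count the infinite dihedral group as
affine, and call $(W,S)$ \textit{indefinite\/} if it is irreducible, infinite
and not affine. We shall need the following known results.

\begin{lem}\label{known}
Let $(W,S)$ be a Coxeter system.
\begin{enumerate}
\item Every finite subgroup of $W$ lies in a finite parabolic subgroup.
\item There is a bound on the size of a set of pairwise crossing walls.
\item If $I\subseteq S$ has no spherical component then
$N_W(W_I)=W_{I\cup I^\perp}$, where $I^\perp$ is the set of elements of
$S\setminus I$ that commute with every element of~$I$.
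\item If $W$ is indefinite and $\alpha,\beta$ are disjoint roots with
$\alpha\ne-\beta$, then some root is disjoint from both.
\item Suppose that $W$ is indefinite and $\Pc(u)=W$. Then $u$ acts on the
Davis complex $X$ as a hyperbolic isometry whose axes bound no flat
half-plane. Let $\xi^+$ and $\xi^-$ be the ends of an axis, and let $O^\pm$
be neighbourhoods of $\xi^\pm$ in the visual compactification $\overline X$.
Then $u^n(\overline X\setminus O^-)\subseteq O^+$ for all large~$n$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Tits' lemma \cite[V, \S4, Exercise 2d]{Bo}, (2) is in \cite{NR},
(3) follows from \cite[Proposition 5.5]{De}, and (4) is
\cite[Theorem 14]{CR}. For (5) see \cite[Proposition 4.5]{CF} and
\cite[Lemma III.3.3]{Ba}.
\end{proof}

In a building we write $\delta$ for the Weyl distance and $d$ for the gallery
distance. Automorphisms are type-preserving. If $b$ lies on a minimal gallery
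from $a$ to $c$, then $b$ lies in every apartment containing $a$ and $c$, and
is fixed by every automorphism fixing $a$ and~$c$. Two further elementary
facts will be used.
\begin{itemize}
\item[(B1)] For chambers $a,b,c$ we have $\delta(a,c)=h^{-1}\delta(b,c)$ for
some $h$ with $\ell(h)\le d(a,b)$.
\item[(B2)] Let $\tilde a,\tilde b,\tilde c\in\Sigma$ satisfy
$\delta(\tilde a,\tilde b)=\delta(a,b)$ and
$\delta(\tilde b,\tilde c)=\delta(b,c)$. If no wall separates $\tilde b$ from
both $\tilde a$ and $\tilde c$, then $b$ lies on a minimal gallery from $a$
to~$c$.
\end{itemize}

\begin{lem}\label{maxres}
Let $R$ be a maximal spherical residue of a building, and $P$ any residue. If
$\proj_R(P)$ contains two opposite chambers of $R$, then $R\subseteq P$.
\end{lem}

\begin{proof}
Let $J$ and $K$ be the types of $R$ and $P$, and $v$ the shortest element of
$\delta(R,P)$. The projection is a residue of type $J\cap vKv^{-1}$, and by
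hypothesis it is all of~$R$. So $J_1=v^{-1}Jv\subseteq K$ and
$w_Jv=vw_{J_1}$, with lengths adding on both sides. The left descent set of
this element is spherical, and contains $J$ and the left descents of~$v$.
Since $J$ is maximal and $v$ has no left descent in $J$, we have $v=1$. Hence
$R\subseteq P$.
\end{proof}

Now let $(G,(U_\alpha))$ be an RGD-system of characteristic~$p$. Put
$B_\pm=HU_\pm$, and let $N$ be generated by $H$ and the elements $m(u)$, so
that $N/H=W$. The group $G$ acts on a thick, locally finite twin building
$(\Delta_+,\Delta_-)$, where $\Delta_\pm=G/B_\pm$. A chamber $a$ of $\Sigma$
gives a pair of opposite chambers $a_\pm$ of the standard twin apartment, and
a residue $x$ gives a pair of opposite residues $x_\pm$ of $\Delta_\pm$. The
following facts are standard; see \cite[Chapters 5--8]{AB} and
\cite[Chapters 3 and~6]{Re}.
\begin{itemize}
\item[(R1)] The group $U_\alpha$ fixes $a_+$ if $a\in\alpha$, and fixes $a_-$
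if $a\notin\alpha$. If $x$ is spherical then $U_\alpha$ acts trivially on
$x_+$ when $x\subseteq\alpha$, and on $x_-$ when $x\subseteq-\alpha$.
\item[(R2)] Every pair in $\Delta_+\times\Delta_-$ is conjugate to some
$(a_+,b_-)$. The stabilizer of this pair is $H\ltimes U(a,b)$, where
$U(a,b)=\langle\,U_\alpha\mid a\in\alpha,\ b\notin\alpha\,\rangle$ is a finite
$p$-group of order at least $p^{d(a,b)}$.
\item[(R3)] If $x$ is spherical then
$L_x=\langle\,H,U_\alpha\mid\alpha\in\Phi_x\,\rangle$ equals
$\Stab(x_+)\cap\Stab(x_-)$. It is a finite RGD-system with building $x_\eps$,
for either sign~$\eps$. The group $\Stab(x_\eps)$ is the product of $L_x$ and
a normal subgroup acting trivially on~$x_\eps$.
\item[(R4)] Every subgroup properly containing $B_\eps$ is a standard
parabolic subgroup, and contains $\langle U_{\alpha_s},U_{-\alpha_s}\rangle$
for some~$s$.
\end{itemize}
By (R2) the stabilizer of a pair of spherical residues, one in each half, is
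finite. Conversely every finite subgroup stabilizes such a pair, since the
Davis realization of a building is CAT(0). Finally, the spherical residues of
rank two are Moufang polygons, so that $m_{st}\in\{2,3,4,6,8,\infty\}$ for
$s\ne t$ by \cite{TW}. \textit{From now on all Coxeter systems are assumed to
satisfy this restriction.}

For a spherical residue $x$ and $c\in x$, put $Q(x,c)=U(c,\bar c)$. This is
the group generated by the $U_\alpha$ with $c\in\alpha\in\Phi_x$.

\begin{lem}\label{sylow}
Let $x$ be a spherical residue and $\eps$ a sign.
\begin{enumerate}
\item Each $Q(x,c)$ is a Sylow $p$-subgroup of $L_x$, and $O_p(L_x)=1$. Each
Sylow $p$-subgroup fixes exactly one chamber of $x_\eps$, and its normalizer
in $L_x$ is the stabilizer of that chamber.
\item This identifies $x_\eps$ with the set of Sylow $p$-subgroups of $L_x$.
Up to a relabelling of types, the building structure on that set depends only
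on $p$ and the abstract group~$L_x$.
\item Every finite $p$-subgroup of $G$ fixes a chamber of $\Delta_\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $Q(x,c)$ fixes $c_+$, and on each panel of $x_+$ through $c_+$ it
is transitive on the other chambers. So it fixes no other chamber of $x_+$,
and $|x_+|\equiv1\pmod p$. The stabilizer of $c_+$ in $L_x$ is
$H\ltimes Q(x,c)$, and $Q(x,c)\cap Q(x,\bar c)=1$. This gives (1) for $x_+$,
and $x_-$ is similar. The panels through a chamber correspond to the minimal
overgroups of its stabilizer, whence~(2). A finite $p$-subgroup stabilizes a
spherical residue of $\Delta_\eps$, and the number of chambers in that
residue is prime to~$p$, whence~(3).
\end{proof}

\begin{lem}\label{prime}
If $W$ is infinite, then $p$ is the only prime $l$ for which $G$ has finite
$l$-subgroups of unbounded order.
\end{lem}

\begin{proof}
The groups $U(a,b)$ have unbounded order. Every finite subgroup of $G$ has a
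subgroup of bounded index that is conjugate into some $H\ltimes U(a,b)$.
\end{proof}

Let $\LL$ be the set of maximal finite subgroups $M$ of $G$ with $O_p(M)=1$.
The next result plays the part that Tits' lemma plays in \cite{FHM}. A
description of all maximal finite subgroups can be found in~\cite{CM06}.

\begin{prop}\label{levi}
The members of $\LL$ are the conjugates of the groups $L_x$, where $x$ is a
maximal spherical residue. For such $x$, the only spherical residue of
$\Delta_\eps$ stabilized by $L_x$ is~$x_\eps$. The conjugacy classes in $\LL$
correspond bijectively to the maximal spherical subsets of~$S$.
\end{prop}

\begin{proof}
Let $x$ be maximal spherical, and suppose that $L_x$ stabilizes a spherical
residue $P$ of $\Delta_\eps$. As $L_x$ is transitive on $x_\eps$, the
projection of $P$ on $x_\eps$ is all of $x_\eps$. So $P=x_\eps$ by
Lemma~\ref{maxres}. It follows that every finite subgroup containing $L_x$
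stabilizes $x_+$ and $x_-$, and hence that $L_x\in\LL$.

Conversely let $M\in\LL$. After conjugation,
$M=\Stab(x_+)\cap\Stab(y_-)$ for spherical residues $x,y$ of~$\Sigma$. The
kernel $K$ of the action of $M$ on $x_+$ fixes a chamber of $x_+$, and so
also fixes the projection of that chamber on~$y_-$. By (R2) it has a normal
Sylow $p$-subgroup, and this is trivial because $O_p(M)=1$. If a root
$\alpha$ contained $x$ but not $y$, then (R1) would give $U_\alpha\le K$. So
every root containing $x$ contains~$y$. The converse holds by symmetry, and
since residues are convex we have $x=y$. Thus $M=L_x$, and $x$ is maximal
because $M$ is. The last assertion holds because $G$ preserves types and is
transitive on the pairs of opposite residues of each type.
\end{proof}

We also record that the pair $(B_+,B_-)$ determines the root groups.

\begin{lem}\label{borel}
Let $(U_\alpha)$ and $(U'_\alpha)$ be RGD-systems of characteristic $p$ in
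the same group, with $B_+=B'_+$ and $B_-=B'_-$. Then there is an isomorphism
$\pi\colon(W,S)\to(W',S')$ such that $U_\alpha=U'_{\pi(\alpha)}$ for
all~$\alpha$.
\end{lem}

\begin{proof}
We have $H=B_+\cap B_-=H'$. The minimal overgroups of $B_\pm$ are the
stabilizers $P_s^\pm$ of the panels through $1_\pm$, and (R2) gives
$U_{\pm\alpha_s}=O_p(B_\pm\cap P_s^\mp)$. Among the panels through $1_+$, the
one of type $s$ is the only one on which $U_{\alpha_s}$ acts nontrivially.
Hence there is a single bijection $\pi\colon S\to S'$ with
$U_{\pm\alpha_s}=U'_{\pm\alpha_{\pi(s)}}$. The elements of $P_s^+\cap P_s^-$
that interchange $U_{\alpha_s}$ and $U_{-\alpha_s}$ form the coset
$s\in N/H$. So $N=N'$, and $\pi$ extends to an isomorphism $W\to W'$. Every
root group is $N$-conjugate to some $U_{\alpha_s}$, and the result follows.
\end{proof}

\section{Special residues}

In an affine Coxeter complex every wall is parallel or equal to a wall
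through a given special vertex. We show that residues with this property
exist in general.

\begin{defn}{\rm
A spherical residue $x$ of $\Sigma$ is \textit{special\/} if every wall not
cutting $x$ is parallel to a wall cutting~$x$. Equivalently, every root
disjoint from $x$ is contained in a root of~$\Phi_x$. A residue of a building
is special if the residues of $\Sigma$ of the same type are.}
\end{defn}

Order the irreducible spherical types that can occur as follows:
\[
A_1<A_2<\cdots<D_4<D_5<\cdots<E_6<E_7<E_8
<B_2<B_3<\cdots<F_4<I_2(6)<I_2(8).
\]
Every proper irreducible reflection subgroup of one of these groups comes
earlier in the list. We compare arbitrary finite reflection groups by listing
the types of their components in non-increasing order and comparing the lists
lexicographically. A proper reflection subgroup then has smaller type.

\begin{prop}\label{special}
Let $J$ be a spherical subset of $S$ whose type is as large as possible. Then
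$J$ is a maximal spherical subset, and the residues of type $J$ are special.
\end{prop}

\begin{proof}
The first assertion is clear. By Lemma~\ref{known}~(1), no finite reflection
subgroup of $W$ has larger type than~$W_J$. Write $\Phi_J$ for the roots of
$W_J$, and suppose that some root $\beta$ satisfies $|\beta\cdot\theta|<1$
for all $\theta\in\Phi_J$. Replacing $\beta$ by a $W_J$-conjugate, we may
assume that $\beta\cdot a\le0$ for all simple roots $a$ of~$J$. If $\beta$
were orthogonal to $\Phi_J$ then $W_J\times\langle r_\beta\rangle$ would have
larger type. So we may choose a component $K$ of $J$ whose type is largest
among the components not orthogonal to~$\beta$. It suffices to find an
irreducible finite reflection subgroup of $\langle W_K,r_\beta\rangle$ of
type larger than~$K$. Indeed, its product with the components orthogonal to
$\beta$ then has larger type than~$W_J$.

For a simple root $a$ of $K$ put $\lambda_a=-\beta\cdot a$. Let $m_a$ be the
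order of $r_ar_\beta$, so that $m_a\in\{2,3,4,6,8\}$, and let $\mu_a$ be the
largest coefficient of $a$ in a root of~$\Phi_K$. Then $\lambda_a\mu_a<1$.
Also $\sum_a\lambda_a<1$, since $\Phi_K$ contains a root all of whose
coefficients are at least~1. We may assume that $I_2(m_a)\le K$ whenever
$\lambda_a\ne0$, as otherwise $\langle r_a,r_\beta\rangle$ is the required
subgroup.

If $K=I_2(8)$ and $\lambda_a\ne0$ then $\lambda_a\ge\cos(3\pi/8)=1/\mu_a$,
which is impossible. So no $m_a$ is~8, and each nonzero $\lambda_a$ equals
$\cos(\pi/m_a)\ge1/2$. Hence there is exactly one $a$ with $\lambda_a\ne0$,
and $\mu_a<2$. This excludes $I_2(6)$, $F_4$ and $E_8$, in which
$\mu_a\ge2$ at every node.

Suppose that $K=B_n$. Then $a$ is an end node and $\mu_a=\sqrt2$, so $m_a=3$.
The diagram formed by $K$ and $\beta$ is $B_{n+1}$ or contains~$F_4$.

In the remaining cases $K$ is simply laced, $m_a=3$, and $a$ has coefficient
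1 in the highest root. If $K=A_n$ the enlarged diagram is $A_{n+1}$ or
contains~$D_4$. If $K=D_n$ it is $D_{n+1}$ or contains~$E_6$. If $K$ is $E_6$
or $E_7$ it is $E_7$ or $E_8$ respectively. In each case we have found a
subgroup of type larger than~$K$.
\end{proof}

The next lemma is the reason for introducing special residues. A similar
additivity of lengths occurs in the theory of the lowest two-sided cell;
compare~\cite{Xi}.

\begin{lem}\label{barrier}
Let $R$ be a special residue of a building, and let $a,b$ be chambers whose
projections $c,d$ on $R$ are opposite. Then $c$ and $d$ lie on a minimal
gallery from $a$ to~$b$.
\end{lem}

\begin{proof}
Let $J$ be the type of $R$, and put $x=W_J$. Then $\tilde a=\delta(c,a)$ lies
in $\Sect(x,1)$ and $\tilde b=\delta(c,b)$ lies in $\Sect(x,w_J)$. Suppose
that a root contains $\tilde a$ and $\tilde b$ but not~1. It is not in
$\Phi_x$, since $\tilde a\in\Sect(x,1)$. So it is disjoint from $x$, and
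hence contained in a root of $\Phi_x$. This is impossible, because every wall
cutting $x$ separates $\tilde a$ from~$\tilde b$. By (B2), $c$ lies on a
minimal gallery from $a$ to~$b$. Since $d=\proj_R b$, it lies on a minimal
gallery from $c$ to~$b$.
\end{proof}

\begin{cor}\label{trivial}
In an RGD-system of characteristic $p$, let $R$ be a special residue of
$\Delta_\eps$ and $U$ a finite $p$-subgroup. If $U$ fixes two chambers whose
projections on $R$ are opposite, then $U$ acts trivially on~$R$.
\end{cor}

\begin{proof}
By Lemma~\ref{barrier}, $U$ fixes the two projections. By (R3), the group
induced on $R$ by the stabilizer of two opposite chambers of $R$ is a
quotient of~$H$.
\end{proof}

The remaining three lemmas of this section concern indefinite Coxeter groups.
The first is a version of the sector lemma of Caprace and Sageev \cite{CS};
we give a direct proof.

\begin{lem}\label{move}
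Suppose that $W$ is indefinite. For any roots $\beta_0,\beta$ and any
spherical residue $x$, there exists $k\in W$ such that
$k\beta_0\subsetneqq\beta$ and $k\beta_0$ lies in a sector of~$x$.
\end{lem}

\begin{proof}
First, every root $\gamma$ properly contains another. Indeed, let $J$ be as
in Proposition~\ref{special}. The intersection of the conjugates of $W_J$ is
a finite normal parabolic subgroup, and so is trivial. Hence $\partial\gamma$
fails to cut some special residue, and is therefore parallel to another wall.
Applying $r_\gamma$ if necessary, we obtain a root properly contained
in~$\gamma$.

We claim that for every root $\eta$ there is a root contained in $\beta$ and
in one of~$\pm\eta$. Let $E$ be the linear span of the roots contained
in~$\beta$. If the claim holds for $\eta$, say with
$\gamma\subseteq\beta\cap\eta$, then $r_\gamma(-\eta)\subseteq\gamma$, and so
$\eta\in E$.

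Suppose that the claim fails for~$\eta$. Then $\partial\eta$ crosses the wall
of every root $\gamma\subseteq\beta$. Fix such a $\gamma$, and choose
$\gamma_1\subsetneqq\gamma$. By Lemma~\ref{known}~(4) there is a root
$\gamma_2\subseteq\gamma\setminus\gamma_1$. The root
$\gamma_3=r_{\gamma_1}\gamma_2$ is contained in $\gamma$, and
\[
\gamma\cdot\gamma_3=\gamma\cdot\gamma_2
-2(\gamma_1\cdot\gamma_2)(\gamma\cdot\gamma_1)\ge3 .
\]
So $t=r_{\gamma_3}r_\gamma$ acts on the span of $\gamma$ and $\gamma_3$ with
real eigenvalues $\lambda>1$ and $\lambda^{-1}$. Moreover
$t^n\gamma\subseteq\gamma$ for $n\ge0$. The sequence $\eta\cdot t^n\gamma$
therefore has the form $A\lambda^n+B\lambda^{-n}$ and takes only finitely
many values for $n\ge 0$. Thus $A=B=0$, and $\eta\cdot\gamma=0$. This shows
that $\eta\in E^\perp$.

Every simple root thus lies in $E$ or in~$E^\perp$. Since $W$ is irreducible
and $\beta\in E$, they all lie in~$E$. So $E^\perp$ contains no root, and the
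claim is proved.

Applying the claim repeatedly, we find a root $\gamma\subsetneqq\beta$ that
lies in a sector of $x$ and in one of~$\pm\beta_0$. If
$\gamma\subseteq-\beta_0$ take $k=r_\gamma$, and otherwise take
$k=r_\gamma r_{\beta_0}$. In both cases $k\beta_0\subseteq\gamma$.
\end{proof}

\begin{lem}\label{chain}
Suppose that $W$ is indefinite, and let $y$ be a maximal spherical residue.
There exist $w\in W$, a root $\gamma$ with $w\gamma\subsetneqq\gamma$, maximal
spherical residues $x_1=y,x_2,\ldots,x_r$ of all possible types, and chambers
$c_i\in x_i$, such that
\[
w\gamma\subseteq\Sect(x_i,c_i)\quad\text{and}\quad
-\gamma\subseteq\Sect(x_i,\bar c_i)\qquad(1\le i\le r).
\]
\end{lem}

\begin{proof}
Let $y_1=y,y_2,\ldots,y_r$ be maximal spherical residues of all possible
types. By Lemma~\ref{move} some sector of $y_i$ contains a root~$\beta_i$.
The stabilizer of $y_i$ is transitive on the sectors, so the opposite sector
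contains a root~$-\gamma_i$. Note that $\beta_i\subseteq\gamma_i$. Put
$\gamma_{r+1}=\gamma_1$, and choose $k_i$ with
$k_i\gamma_{i+1}\subsetneqq\beta_i$. Then
\[
\gamma_1\supseteq\beta_1\supsetneqq k_1\gamma_2\supseteq k_1\beta_2
\supsetneqq\cdots\supsetneqq k_1\cdots k_r\gamma_1 .
\]
Take $\gamma=\gamma_1$, $w=k_1\cdots k_r$ and $x_i=k_1\cdots k_{i-1}y_i$.
\end{proof}

\begin{lem}\label{dynamics}
Suppose that $W$ is indefinite and $\Pc(u)=W$. Let $Y$ be a special maximal
spherical residue, and let $C_1,C_2$ be opposite sectors of $Y$ such that
$C_i\cap u^nC_i\ne\emptyset$ for $i=1,2$ and all $n\in\Z$. Then one of these
sectors, say $C$, has the following property. For each chamber $h$ and all
sufficiently large $n$, every root that contains $h$ and meets $u^nC$ also
meets~$u^nY$.
\end{lem}

\begin{proof}
Use the notation of Lemma~\ref{known}~(5), and regard chambers as points
of~$X$. For each root $\alpha$, the space $\overline X$ is the disjoint union
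of the closure $Z(\alpha)$ of the wall and two open sets $O(\alpha)$ and
$O(-\alpha)$, which contain the chambers of $\alpha$ and $-\alpha$
respectively. Call $\alpha$ \textit{periodic\/} if it is fixed by a
nontrivial power of~$u$. The wall of a periodic root contains an axis of such
a power, so $\xi^\pm\in Z(\alpha)$. Conversely, if $\xi^+$ or $\xi^-$ lies in
$Z(\alpha)$, then $u^n\partial\alpha$ meets a fixed ball for infinitely many
$n$, and so $\alpha$ is periodic.

By Lemma~\ref{maxres} the stabilizer of $Y$ is its own normalizer. As $u$ has
infinite order, some root of $\Phi_Y$ is not periodic. If $\theta\in\Phi_Y$
is not periodic then its wall separates $\xi^+$ from~$\xi^-$. For if both
points were in $O(\theta)$, say, then $u^n(-\theta)\subseteq\theta$ for large
$n$, whereas $-\theta$ contains $C_1$ or~$C_2$.

Fix a non-periodic $\theta_0\in\Phi_Y$ with $\xi^+\in O(\theta_0)$, and let
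$C$ be that one of $C_1,C_2$ which lies in~$\theta_0$. Each neighbourhood of
$\xi^+$ contains $u^nC$ for all large~$n$. Since $C\cap u^nC\ne\emptyset$, it
follows that $\xi^+\in O(\theta)$ and $\xi^-\in O(-\theta)$ for every
non-periodic $\theta\in\Phi_Y$ containing~$C$. So for large $n$ none of the
corresponding roots $u^n\theta$ contains~$h$.

Now let $n$ be large, and suppose that $\beta$ contains $h$, meets $u^nC$,
and is disjoint from~$u^nY$. As $Y$ is special,
$\beta\subsetneqq u^n\theta$ for some $\theta\in\Phi_Y$. This $\theta$
contains $C$, and by the previous paragraph it is periodic. Thus
$h\in\beta\subsetneqq\eta$, where $\eta$ belongs to a finite set of periodic
roots that does not depend on~$n$. Only finitely many roots $\beta$ satisfy
this condition, since their walls separate $h$ from~$-\eta$. It therefore
suffices to show that $\xi^+\in O(-\beta)$ for each of them, as then $\beta$
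is disjoint from $u^nC$ for large~$n$.

We have $\xi^+\notin O(\beta)$, because $O(\beta)\subseteq O(\eta)$ and
$\xi^+\in Z(\eta)$. If $\xi^+\in Z(\beta)$ then $\beta$ is periodic, and a
nontrivial power $u^m$ centralizes the infinite dihedral group
$\langle r_\beta,r_\eta\rangle$. Then
$\langle u^m,r_\beta r_\eta\rangle\cong\Z^2$. By the flat torus theorem an
axis of $u^m$ lies in a flat plane, contrary to Lemma~\ref{known}~(5).
\end{proof}

\section{Locating the root groups}

Until the proof of Theorem~\ref{main} we consider a single group $G$ with two
RGD-systems $(U_\alpha)$ and $(U'_\alpha)$ of characteristic $p$, whose types
are irreducible and infinite. Primes indicate objects belonging to the second
system. Interchanging the two systems if necessary, we assume that
\textit{either $W$ is affine, or both $W$ and $W'$ are indefinite}.

The set $\LL$ is the same for both systems. So if $x$ is a maximal spherical
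residue of $\Sigma$ and $\eps$ is a sign, then by Proposition~\ref{levi} the
group $L_x$ stabilizes a unique spherical residue $x^\eps$ of $\Delta'_\eps$.
This residue is maximal spherical, and every maximal spherical type of
$\Delta'_\eps$ arises in this way. For $c\in x$ let $[x,c]$ be the chamber of
$x^\eps$ fixed by $Q(x,c)$; the sign will be clear from the context. By
Lemma~\ref{sylow} the map $c\mapsto[x,c]$ is an isomorphism from $x$ onto an
apartment of $x^\eps$, up to a relabelling of types. If $n\in N$ has image
$w\in W$ then $n[x,c]=[wx,wc]$. Moreover
\begin{equation}\label{project}
\proj_{x^\eps}z=[x,c]\qquad
\text{for every $z\in\Delta'_\eps$ fixed by $Q(x,c)$.}
\end{equation}

Let $y=W_J$, where $J$ is as in Proposition~\ref{special}. Since $x$ and
$x^\eps$ always have isomorphic Coxeter diagrams, the type of $y^\eps$ is as
large as possible for the second system. Hence \textit{both $y$ and $y^\eps$
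are special}.

Choose $w\in W$ as follows. If $W$ is affine, let $w$ be a nontrivial
translation. If $W$ is indefinite, let $w$, $\gamma$, $x_i$ and $c_i$ be as
in Lemma~\ref{chain}. In both cases
\begin{equation}\label{nested}
w\theta\subsetneqq\theta\qquad\text{for some }\theta\in\Phi_y ;
\end{equation}
in the second case this holds for any $\theta\in\Phi_y$ containing $c_1$,
since $w\gamma\subseteq\theta\subseteq\gamma$. Let $g\in N$ be a lift of~$w$.
We call the sign $\eps$ \textit{good\/} if no nontrivial power of $g$
stabilizes~$y^\eps$. As $g$ has infinite order, at least one sign is good.

Our aim is the following result.

\begin{prop}\label{key}
If $\eps$ is good, then there is a sign $\sigma$ such that $U_{\sigma\alpha}$
acts trivially on $y^\eps$ for every root $\alpha$ containing~$y$.
\end{prop}

Fix a good sign~$\eps$. We begin with the indefinite case. Write $c=c_1$, and
put $e_n=g^n[y,c]$ and $\bar e_n=g^n[y,\bar c]$. Let $u=\delta(e_0,e_1)$, an
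element of~$W'$. Let $J'$ be the type of $y^\eps$, put $Y=W'_{J'}$, and let
$C_1=\Sect(Y,1)$ and $C_2=\Sect(Y,w_{J'})$.

For $k\ge1$ choose chambers $a\in w^{k+1}\gamma$ and $b\notin w^{-k}\gamma$
of~$\Sigma$. For all $i$ and all $|n|\le k$, the group $U(a,b)$ contains
$Q(w^nx_i,w^nc_i)$ and the group $U(b,a)$ contains $Q(w^nx_i,w^n\bar c_i)$.
By Lemma~\ref{sylow}~(3) these two finite $p$-groups fix chambers $z_k$ and
$\bar z_k$ of $\Delta'_\eps$. By \eqref{project},
\begin{equation}\label{ends}
\proj_{g^nx_i^\eps}z_k=g^n[x_i,c_i],\qquad
\proj_{g^nx_i^\eps}\bar z_k=g^n[x_i,\bar c_i]\qquad(|n|\le k).
\end{equation}
Let $A_k$ be an apartment containing $z_k$ and~$\bar z_k$. By
Lemma~\ref{barrier} it contains $e_n$ and $\bar e_n$ for $|n|\le k$. Identify
$A_k$ with $\Sigma'$ in such a way that $e_0=1$. Since
$\delta(e_n,e_{n+1})=u$ for all $n$, we then have
\begin{equation}\label{line}
e_n=u^n,\quad \bar e_n=u^nw_{J'},\quad z_k\in u^nC_1,\quad
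\bar z_k\in u^nC_2\qquad(|n|\le k).
\end{equation}
In particular $\delta(e_0,e_n)=u^n$ for all~$n$, and $u$ has infinite order
because $\eps$ is good.

Replacing $w$ and $g$ by their $m$th powers preserves all these properties
and replaces $u$ by~$u^m$. For the purpose of proving Proposition~\ref{key}
we may therefore assume that $\Pc(u^m)=\Pc(u)$ for all $m\ge1$.

\begin{lem}\label{essential}
In this situation $\Pc(u)=W'$.
\end{lem}

\begin{proof}
Write $\Pc(u)=vW'_Iv^{-1}$. Then $I$ is nonempty and, by the last assumption,
has no spherical component. Put $K=I\cup I^\perp$ and $R=vW'_K$, a
$u$-invariant residue of~$\Sigma'$. Since $W'$ is irreducible, it suffices to
prove that $K=S'$.

Let $M$ be the bound in Lemma~\ref{known}~(2). We first show that
\begin{itemize}
\item[($*$)] if the root $\beta$ is disjoint from $R$, then no chamber lies
in $u^n\beta$ for more than $M$ values of~$n$.
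\end{itemize}
If $u^m\beta=\beta$ with $m\ne0$ then $r_\beta$ normalizes $\Pc(u^m)$, and so
stabilizes $R$ by Lemma~\ref{known}~(3). This is not the case, so the roots
$u^n\beta$ are distinct. They are all disjoint from $R$ and at the same
distance from it, so no one of them contains another. Hence, if two of them
have a chamber in common, their walls cross. This proves~($*$).

By ($*$) and \eqref{line}, applied with $2k+1>M$, no root of $\Phi_Y$ is
disjoint from~$R$. So $R$ is invariant under $W'_{J'}$, and $Y\subseteq R$ by
Lemma~\ref{maxres}. Thus $R=W'_K$. Let $P$ be the residue of type $K$ in
$\Delta'_\eps$ that contains~$e_0$. It contains $e_1$, and so is
$g$-invariant.

Fix $i$, and choose $D$ so that all chambers of $x_i^\eps$ are within
distance $D$ of~$e_0$. Let $\Psi$ be the finite set of roots of $\Sigma'$
that are disjoint from $R$ and contain a chamber of length at most~$D$. Take
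$k$ with $2k+1>2M|\Psi|$. By ($*$) there is an $n$ with $|n|\le k$ such that
neither $z_k$ nor $\bar z_k$ lies in a root of~$u^n\Psi$.

Let $z$ be either of these two chambers and put $z^0=\proj_Pz$, which lies
in~$A_k$. Let $e\in g^nx_i^\eps$. By (B1) there is an $h$ with $\ell(h)\le D$
such that $\delta(e,z^0)$ equals the Weyl distance from $u^nh$ to $z^0$
in~$\Sigma'$. A root that contains $z$ but not $z^0$ is disjoint from $R$. If
it also contained $u^nh$ it would belong to $u^n\Psi$, contrary to the choice
of~$n$. So (B2) gives $d(e,z)=d(e,z^0)+d(z^0,z)$. As this holds for all
$e\in g^nx_i^\eps$, the chambers $z$ and $z^0$ have the same projection
on~$g^nx_i^\eps$.

It now follows from \eqref{ends} that the projection of $P$ on $g^nx_i^\eps$
contains two opposite chambers. By Lemma~\ref{maxres}, $K$ contains the type
of~$x_i^\eps$. These types include all maximal spherical subsets of $S'$, and
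so $K=S'$.
\end{proof}

By \eqref{line} and Lemma~\ref{essential} we may apply Lemma~\ref{dynamics}
in~$\Sigma'$. Let $C$ be the sector that it provides. If $C=C_1$ put
$\sigma=+$ and $f_n=e_n$, and if $C=C_2$ put $\sigma=-$ and $f_n=\bar e_n$.

\begin{lem}\label{common}
Let $k\in W$, and let $\alpha_1,\ldots,\alpha_m$ be roots containing
$k\gamma$. Then the groups $U_{\sigma\alpha_j}$ have a common fixed chamber
in~$\Delta'_\eps$.
\end{lem}

\begin{proof}
Conjugating by an element of $N$, we may assume that $k=1$. It suffices to
show that if $\alpha\supseteq\gamma$ then $U_{\sigma\alpha}$ fixes $f_n$ for
all large~$n$.

Let $e$ be a chamber fixed by $U_{\sigma\alpha}$. Given $n\ge0$, choose
$a\in w^{n+1}\gamma$ and $b\notin\alpha$. Then $U(a,b)$ contains $U_\alpha$
and $Q(w^ny,w^nc)$, while $U(b,a)$ contains $U_{-\alpha}$ and
$Q(w^ny,w^n\bar c)$. By \eqref{project}, the group $U_{\sigma\alpha}$ fixes a
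chamber $z$ whose projection on $g^ny^\eps$ is~$f_n$.

Put $\tilde f=\delta(e_0,f_n)$ and $\tilde z=\tilde f\,\delta(f_n,z)$. Then
$\tilde z\in\Sect(u^nY,\tilde f)=u^nC$. By (B1) we have
$\delta(e,f_n)=h^{-1}\tilde f$, where $h$ lies in a finite set independent
of~$n$. A root containing $h$ and $\tilde z$ but not $\tilde f$ would be
disjoint from $u^nY$, and by Lemma~\ref{dynamics} there is no such root when
$n$ is large. So by (B2) the chamber $f_n$ lies on a minimal gallery from $e$
to $z$, and is fixed by~$U_{\sigma\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} in the indefinite case]
Let $\alpha\supseteq y$. As $y$ is special, there is a root $\theta\in\Phi_y$
with $\theta\subsetneqq\alpha$. By Lemma~\ref{known}~(4) some root is
contained in $\alpha\setminus\theta$. So by Lemma~\ref{move} there are
$k\in W$ and $d\in y$ with
\[
k\gamma\subseteq(\alpha\setminus\theta)\cap\Sect(y,d).
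\]
Then $d\notin\theta$, so $\bar d\in\theta$. If $t\in W_J$ maps $d$ to
$\bar d$, it follows that
\[
tk\gamma\subseteq\Sect(y,\bar d)\subseteq\theta\subseteq\alpha .
\]
Apply Lemma~\ref{common} to $\alpha$ together with the roots of $\Phi_y$
containing~$d$, and then to $\alpha$ together with those containing~$\bar d$.
Whatever the value of $\sigma$, we find that $U_{\sigma\alpha}$ has a common
fixed chamber with $Q(y,d)$ and also with $Q(y,\bar d)$. By \eqref{project}
these two chambers have opposite projections on $y^\eps$, and
Corollary~\ref{trivial} applies.
\end{proof}

In affine type there is no root between two adjacent parallel walls, and the
argument just given is not available. Instead we use the fact that every wall
passes through special vertices, so that each root group lies in maximal
finite subgroups of the same type as~$L_y$.

\begin{proof}[Proof of Proposition~\ref{key} in the affine case]
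Realize $\Sigma$ as a tessellation of a Euclidean space, and identify maximal
spherical residues with vertices. Then $y$ is a special vertex in the usual
sense, and we take it as the origin. The special vertices form the coweight
lattice of a reduced root system, and every wall contains one. They all have
the same Coxeter diagram as $y$, so $x^\eps$ is special for every special
vertex~$x$.

For $c\in y$, call a root \textit{$c$-positive\/} if it contains a translate
of the cone $\Sect(y,c)$. Any finite set of $c$-positive roots contains a
common chamber and omits a common chamber. So the corresponding root groups
generate a finite $p$-group. If $x$ is a special vertex, let $c_x\in x$ be
the chamber that lies in all the $c$-positive roots of~$\Phi_x$.

Let $\Omega$ be the set of all chambers $[x,d]$, where $x$ is a special
vertex and $d\in x$. Take $c\in y$ and a finite set of special vertices~$x$.
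The groups $Q(x,c_x)$ fix a common chamber $z$ of $\Delta'_\eps$, and the
groups $Q(x,\bar c_x)$ fix a common chamber~$\bar z$. By \eqref{project} and
Lemma~\ref{barrier}, an apartment $A$ containing $z$ and $\bar z$ contains
the opposite chambers $[x,c_x]$ and $[x,\bar c_x]$. It therefore contains
$[x,d]$ for all $d\in x$.

Thus every finite subset of $\Omega$ lies in an apartment, and the map
$e\mapsto\delta([y,1],e)$ embeds $\Omega$ in $\Sigma'$, preserving Weyl
distances. We identify $\Omega$ with its image. The group $W$ acts on
$\Omega$ preserving Weyl distances, and so acts through a homomorphism
$\rho\colon W\to W'$. As $\eps$ is good, $\rho(w)$ has infinite order. Since
$W_J$ acts irreducibly on the span of the translations, $\rho$ is injective
on the translation subgroup.

Let $\alpha\in\Phi$, and let $x$ be a special vertex on $\partial\alpha$. The
element $\rho(r_\alpha)$ interchanges two adjacent chambers, and so is a
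reflection. One of its two roots contains the chambers $[x,d]$ with
$d\in x\cap\alpha$; call it~$f(\alpha)$. Suppose that $\alpha$ is
$c$-positive, and include $x$ and $y$ in the finite set used above. Under the
resulting identification of $A$ with $\Sigma'$ we have $z\in f(\alpha)$ and
$\bar z\notin f(\alpha)$. This shows that $f(\alpha)$ does not depend on~$x$,
and that the images of any two $c$-positive roots form a prenilpotent pair.
Clearly $f(-\alpha)=-f(\alpha)$ and $f(v\alpha)=\rho(v)f(\alpha)$ for
$v\in W$.

For $\theta\in\Phi_y$ let
$\cdots\subsetneqq\theta_{-1}\subsetneqq\theta_0=\theta\subsetneqq\theta_1
\subsetneqq\cdots$ be the roots nested with~$\theta$. The roots $f(\theta_j)$
are pairwise prenilpotent, and their walls are parallel because $\rho$ is
injective on translations. So they are pairwise nested. Since
$r_{\theta_j}\theta_{j-1}=-\theta_{j+1}$, we have
$f(\theta_{j-1})\subseteq f(\theta_j)$ if and only if
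$f(\theta_j)\subseteq f(\theta_{j+1})$. Hence $f$ either preserves or
reverses the order of the whole chain. Put $\sigma(\theta)=+$ in the first
case and $\sigma(\theta)=-$ in the second. The function $\sigma$ is constant
on the $W_J$-orbits in~$\Phi_y$.

Let $x$ be a special vertex in the interior of the cone $\Sect(y,c)$. If
$c\in\theta\in\Phi_y$ then $x$ lies on $\partial\theta_j$ for some $j<0$, and
so all the chambers $[x,d]$ lie in $\sigma(\theta)f(\theta)$. Consequently
these chambers have a common projection $[y,c^*]$ on $y^\eps$, and the roots
of $\Phi_y$ containing $c^*$ are the $\sigma(\theta)\theta$ with
$c\in\theta\in\Phi_y$. In particular the latter roots form a positive system.

It follows that $\sigma$ is constant. This is clear if $W_J$ has one orbit
on~$\Phi_y$. Otherwise it has two, and there is a subsystem of type $B_2$ or
$G_2$ meeting both. In that subsystem some root containing $c$ is a positive
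combination of two roots containing $c$ from the other orbit, and this forces
the two values of $\sigma$ to agree. So $c^*=c$ if $\sigma=+$, and
$c^*=\bar c$ if $\sigma=-$.

Now let $\alpha$ be a root containing~$y$. Its wall does not pass through the
origin, so it contains a special vertex $x$ that lies on no wall through the
origin. Say $x$ is in the interior of $\Sect(y,c)$. Then $\alpha$ is
$\bar c$-positive, and so $\sigma\alpha$ is $\overline{c^*}$-positive. Hence
$U_{\sigma\alpha}$ and $Q(y,\overline{c^*})$ fix a common chamber, whose
projection on $y^\eps$ is $[y,\overline{c^*}]$. The group $U_{\sigma\alpha}$
also fixes $[x,d]$ for $d\in x\cap\sigma\alpha$, and the projection of this
chamber is $[y,c^*]$. Corollary~\ref{trivial} completes the proof.
\end{proof}

We can now identify the Borel subgroups.

\begin{prop}\label{opposite}
The groups $B_+$ and $B_-$ are the stabilizers of two opposite chambers of
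the twin building $(\Delta'_+,\Delta'_-)$, taken in some order.
\end{prop}

\begin{proof}
Let $\eps$ be good, and let $\sigma$ be given by Proposition~\ref{key}. Put
$c=1$ if $\sigma=+$, and $c=w_J$ if $\sigma=-$. The group $B_\sigma$ is
generated by $H$, by $Q(y,c)$, and by the $U_{\sigma\alpha}$ with
$\alpha\supseteq y$. So it fixes the chamber $e=[y,c]$ of~$\Delta'_\eps$.

Suppose that $\Stab(e)\ne B_\sigma$. By (R4), $e$ is fixed by
$X_s=\langle U_{\alpha_s},U_{-\alpha_s}\rangle$ for some $s\in S$. Let $x$ be
a maximal spherical residue containing 1 and~$s$. Then $X_s\le L_x$, and
$X_s$ fixes $\proj_{x^\eps}e$. By Lemma~\ref{sylow} it normalizes a Sylow
$p$-subgroup of $L_x$, and hence fixes a chamber of~$x_+$. This is
impossible, since $X_s$ acts transitively on a panel of~$x_+$. So
$\Stab(e)=B_\sigma$.

Next we show that $-\eps$ is also good. Suppose that $g^m$ stabilizes
$y^{-\eps}$, where $m\ge1$, and let $\theta$ be as in \eqref{nested}. For
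every $n\in\Z$ the root group of $w^{mn}\theta$ lies in $g^{mn}L_yg^{-mn}$,
and so stabilizes~$y^{-\eps}$. These roots form a strictly nested chain, in
which infinitely many are positive and infinitely many are negative. So an
infinite subgroup of $B_\sigma$ stabilizes both $e$ and $y^{-\eps}$, contrary
to~(R2).

The first two paragraphs therefore apply to $-\eps$ as well, and show that
$B_+$ or $B_-$ is the stabilizer of a chamber of $\Delta'_{-\eps}$. As
$B_\sigma$ is infinite, (R2) shows that it must be~$B_{-\sigma}$. Finally
$B_+\cap B_-=H$ has order prime to $p$, so by (R2) the two chambers are
opposite.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}

The group $G$ is infinite, so $W'$ is infinite, and $p=p'$ by
Lemma~\ref{prime}. We use $\varphi$ to identify $G$ with~$G'$.

Suppose first that both types are irreducible. The conclusion is symmetric in
the two systems, so we may assume that Proposition~\ref{opposite} applies.
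The group $G$ is transitive on pairs of opposite chambers. After conjugating
one system, and replacing $(U'_\alpha)$ by $(U'_{-\alpha})$ if necessary, we
have $B_\pm=B'_\pm$. Now Lemma~\ref{borel} gives the result.

The same conclusion holds for two RGD-systems of characteristic $p$ in a
finite group. For in that case, by Lemma~\ref{sylow}, both $(B_+,B_-)$ and
$(B'_+,B'_-)$ are the normalizers of a pair of opposite Sylow $p$-subgroups,
and any two such pairs are conjugate.

In general, let $G^\dagger$ be the group generated by the~$U_\alpha$. It is
normal in $G$ of index prime to $p$, so it is generated by the $p$-elements
of $G$, and is the same for both systems. Let $G_1,\ldots,G_r$ be the
subgroups generated by the root groups of the irreducible components
of~$\Phi$. They centralize each other, and each is an RGD-system of
characteristic~$p$. The kernel of the action of $G_i$ on either half of its
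twin building is its centre, and lies in~$H$; see \cite[Section 1.1]{CR}. So
$Z=Z(G^\dagger)$ has order prime to $p$, and
\[
G^\dagger/Z=\overline G_1\times\cdots\times\overline G_r,\qquad
\overline G_i=G_i/Z(G_i).
\]
Each $\overline G_i$ is an RGD-system of characteristic $p$ and irreducible
type, and acts faithfully on its positive building.

Suppose that two nontrivial normal subgroups of $\overline G_i$ centralize
each other. Both are transitive on chambers, by
\cite[IV, \S2.7, Lemma~2]{Bo}, and hence both act freely on chambers. By
Lemma~\ref{sylow}~(3) neither contains an element of order~$p$. It follows
that $\overline G_i$ has trivial centre and is directly indecomposable. The
factors in a direct decomposition into finitely many such groups are uniquely
determined. So the two systems give the same factors $\overline G_i$, and we
may apply the cases already treated to each factor.

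We obtain $\pi$ and $\tau$ such that, after conjugation by an element of
$G^\dagger$, we have $U_\alpha Z=U'_{\tau(\alpha)\pi(\alpha)}Z$ for
all~$\alpha$. Since $U_\alpha$ is the unique Sylow $p$-subgroup of
$U_\alpha Z$, and likewise for the second system, the theorem is proved.

\subsection*{Proof of Theorem~\ref{KM}}

Since $G$ is infinite, so is its Weyl group, and Theorem~\ref{main} applies.
The root groups have orders $q$ and $q'$, so $q=q'$. The twin building is
constructed from the root groups, and changing the sign of the roots in one
component interchanges the halves of the corresponding factor. This proves
Part~a).

By Theorem~\ref{main}, every automorphism of $G$ is the product of an inner
automorphism and an automorphism that permutes the root groups and preserves
the family $\{\,U_{\pm\alpha_s}\mid s\in S\,\}$. An automorphism of the
second kind preserves~$H$. So it permutes the union of $H$ and the
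$U_{\pm\alpha_s}$, which is a finite generating set of~$G$. Part b) follows.

If the diagram is connected then $\tau$ is constant. The Chevalley involution
interchanges $U_\alpha$ and $U_{-\alpha}$ for all $\alpha$, so after
composing with it if necessary we may assume that $\tau=1$. When $q=2$ the
group $H$ is trivial and the root groups have order~2. The automorphism that
remains is then determined by $\pi$, and is a graph automorphism. This proves
Part~c).

\end{document}
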